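\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem*{Assumption}{Assumption}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Ac{\mathcal A}
\def\Fc{\mathcal F}
\def\Gc{\mathcal G}
\def\Kc{\mathcal K}
\def\Pc{\mathcal P}
\def\Wc{\mathcal W}
\def\eps{\varepsilon}
\def\1{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\title{When does a Principal with many Agents have an optimal contract?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the moral hazard problem of \'Elie, Mastrolia and Possama\"i, in which a Principal pays a lump sum to each member of a mean field of Agents. We replace their McKean--Vlasov control problem by a static problem on laws, and prove that an optimal contract exists for every regular interaction if and only if the Agents are risk neutral or the cost of effort is quadratic. In these two cases we give the form of all optimal contracts, in particular for arbitrary Lipschitz path--dependent interactions. In every other case, existence fails for a bounded interaction which is a polynomial of degree two in the law of the output. We finally return to their example with variance penalisation. We show that the deterministic effort announced there is not optimal, and we solve the example for all power costs when the Agents are risk neutral, and for all utility functions when the cost is quadratic.
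\end{abstract}

\section{Introduction}

Steven Landsburg\footnote{\textit{The Armchair Economist}, Free Press, 1993.} once reduced most of economics to the four words ``people respond to incentives''. Whoever has to design these incentives is left with harder questions. Is there a best way to pay a large workforce whose members influence one another? What does it look like? Does the answer survive when the workers dislike risk?

\vspace{0.5em}
In a moral hazard problem, a Principal pays an Agent on the basis of an output, without seeing the effort behind it. The continuous--time theory starts with Holmstr\"om and Milgrom \cite{HM}. Sannikov \cite{San} and Cvitani\'c, Possama\"i and Touzi \cite{CPT} turned it into stochastic control, by adding the continuation utility of the Agent to the state. \'Elie, Mastrolia and Possama\"i \cite{EMP} carried this method over to a continuum of interacting Agents. They showed that
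\begin{itemize}[leftmargin=*]
\item the equilibria associated with a contract are described by a mean--field backward SDE;
\item the Principal therefore controls a two--dimensional McKean--Vlasov SDE.
\end{itemize}
They leave the general solution of this control problem open. Their verification theorems presuppose a smooth solution of a Hamilton--Jacobi--Bellman (HJB) equation on a space of measures, and their explicit results concern risk--neutral Agents.

\vspace{0.5em}
The method has since been adapted to finite state spaces by Carmona and Wang \cite{CW}, to common noise and volatility control by \'Elie, Hubert, Mastrolia and Possama\"i \cite{EHMP}, and to heterogeneous Agents by Alvarez, Bayraktar and Ekren \cite{ABE}, with optimal contracts computed in specific models. General existence results have required further restrictions or a relaxation. Djete \cite{Dj} obtains one in the mean--field setting, for contracts with values in compact sets, made of a function of the Agent's terminal output and of a part common to all Agents. Hern\'andez-Santib\'a\~nez \cite{HS} treats finitely many Agents, under conditions which make the HJB equation semilinear. Kr\v sek and Possama\"i \cite{KP} treat one Agent, and allow for randomisation. Closest to our positive results, Cvitani\'c, Wan and Zhang \cite{CWZ} solve the problem with one Agent, quadratic cost and general utilities. To our knowledge, it was not known which preferences make the problem of \cite{EMP} solvable.

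\vspace{0.5em}
We answer this question in the framework of \cite[Section 5]{EMP}: terminal payments, no discounting, constant volatility, additive effort and a risk--neutral Principal. The interaction, the cost and the utility of the Agents are now general.
\begin{itemize}[leftmargin=*]
\item For all costs and utilities, the Principal's value is that of a static problem on laws, and it can be expressed through ordinary one--Agent problems (Theorem \ref{thm:red}).
\item An optimal contract exists for every regular interaction \emph{if and only if} the Agents are risk neutral or the cost is quadratic. This is our main result (Theorem \ref{thm:main}). In both cases we obtain the form of all optimal contracts, with no convexity, smallness or differentiability assumption on the interaction (Theorem \ref{thm:form}).
\item For each power cost other than the quadratic one, existence can fail even for Lipschitz interactions (Theorem \ref{thm:lip}).
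\item The explicit solution \cite[Theorem 5.1]{EMP} is incorrect as soon as the variance penalisation is present. We correct it for every power cost, and extend it to risk--averse Agents when the cost is quadratic (Theorem \ref{thm:ex}).
\end{itemize}

Several ideas come from elsewhere. Letting the Agent choose a law, and reading the contract from the derivative of his cost, goes back to \cite{HM} and was developed by Georgiadis, Ravid and Szentes \cite{GRS}; see also Bayraktar and Zhang \cite{BZ} for mean--field ranking games. The use of the likelihood ratio under quadratic cost is from \cite{CWZ}, and the pathwise treatment of the interaction is Tanaka's \cite{Ta}. Making risk--neutral players pay for their externality is classical, see \cite{CDDL} for a mean--field version. Gjesdal \cite{Gj} observed that randomisation may help in static moral hazard. Finally, we turn a defect of convexity into a counterexample by the argument of Br\o ndsted and Rockafellar \cite{BR}.

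\vspace{1em}
\noindent{\bf General notations:} Let $\Omega:=C([0,T];\R)$, with canonical process $S$, canonical filtration $(\Fc_t)$, and $|x|_t:=\sup_{s\le t}|x_s|$. We write $\br{g,P}:=\E^P[g]$, with value $-\infty$ if $g^-$ is not integrable. The set $\Pc_1$ of laws with a first moment carries the Wasserstein distance $\Wc_1$, and $\Wc_{1,t}$ is this distance between the laws of paths stopped at $t$. We denote by $\|P-P'\|_t$ the supremum of $\br{h,P-P'}$ over $\Fc_t$--measurable $h$ with $|h|\le1$. Filtrations are augmented when needed, and time integrals without bounds run over $[0,T]$.

\section{The mean field problem}\label{sec:model}

\subsection{Efforts, cost and utility}

Fix $T>0$, $\sigma>0$ and an initial law $\lambda_0\in\Pc_1(\R)$. The cost $c$, the utility $U$ and the reservation utility $R$ of the Agents satisfy the following standing assumptions.

\begin{Assumption}[$\mathbf C$]
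The map $c:\R\to\R$ is $C^1$ and strictly convex, $c(0)=c'(0)=0$, and for some $n>1$ and $M>0$
\[
c(a)\ge |a|^n/M-M,\qquad |c'(a)|\le M(1+|a|^{n-1}).
\]
\end{Assumption}

\begin{Assumption}[$\mathbf U$]
The map $U:\R\to\R$ is $C^1$ and concave, $U'>0$, and $R$ belongs to $I:=U(\R)=(-\infty,\bar u)$.
\end{Assumption}

The \emph{power costs} are $c(a)=c_0|a|^n/n$ with $c_0>0$, and the cost is \emph{quadratic} if it is a power cost with $n=2$. We set $\Phi:=U^{-1}$ on $I$ and $\Phi:=+\infty$ elsewhere. This function is convex and non--decreasing.

\vspace{0.5em}
Let $\Ac$ be the set of laws $P$ on $\Omega$ under which $S_0$ has law $\lambda_0$ and
\[
S_t=S_0+\int_0^ta^P_s\,ds+\sigma W^P_t,\qquad H(P):=\E^P\int c(a^P_t)\,dt<\infty,
\]
for a predictable process $a^P$, the \emph{effort}, and a Brownian motion $W^P$ of the canonical filtration. We call $P_0$ the law with zero effort, and set $\Ac_m:=\{P\in\Ac:H(P)\le m\}$. Proofs not given in the text are in the Appendix.

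\begin{Lemma}\label{lem:H}
$(i)$ If $S=S_0+\int_0^\cdot a_sds+\sigma W$ on some filtered space, with $S_0\sim\lambda_0$ and $\E\int c(a_t)dt\le m$, then the law of $S$ is in $\Ac_m$.

$(ii)$ $H$ is convex, $\Ac_m$ is compact for $\Wc_1$, and $\E^P|S|_T\le \mathrm{const}\,(1+H(P)^{1/n})$.
\end{Lemma}

In particular, weak convergence and convergence for $\Wc_1$ agree on $\Ac_m$.

\subsection{Output and interaction}

An \emph{interaction} is a measurable map $B:[0,T]\times\Omega\times\Pc_1(\Omega)\times\Pc_1(\R)\to[-\infty,\infty)$. An \emph{environment} $e=(\mu,q)$ consists of a law $\mu$ of outputs and a measurable flow $(q_t)$ of laws of efforts, such that $x\mapsto B(t,x,\mu,q_t)$ is Lipschitz for $|\cdot|_t$, uniformly in $t$, and $t\mapsto B(t,0,\mu,q_t)$ is integrable. The output $X$ is then defined path by path by
\begin{equation}\label{eq:X}
X_t=S_t+\int_0^tB(s,X,\mu,q_s)\,ds .
\end{equation}
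The map $S\mapsto X$ is a non--anticipative bijection of $\Omega$. Choosing $P\in\Ac$ thus amounts to controlling $dX_t=(a_t+B(t,X,\mu,q_t))dt+\sigma dW_t$ in the weak formulation. We say that $e$ and $P$ are \emph{consistent} if, under $P$, $X$ has law $\mu$ and $a^P_t$ has law $q_t$ for almost every $t$.

\begin{Definition}\label{def:reg}
The interaction is \emph{regular} if each $P\in\Ac$ is consistent with exactly one environment, and if the resulting revenue $G(P):=\E^P[X_T]$ satisfies
\[
G(P)-G(P')\le\sup_{g\in\Gc}\br{g,P-P'},\qquad \Gc:=\big\{g:\ g(0)=0,\ |g(x)-g(x')|\le\varpi(|x-x'|_T)\big\},
\]
for some continuous, concave and increasing $\varpi$ with $\varpi(0)=0$.
\end{Definition}

In this case $|G(P)-G(P')|\le\varpi(\Wc_1(P,P'))$. So $G$ is continuous on each $\Ac_m$, and $|G|\le\mathrm{const}\,(1+H^{1/n})$.

\begin{Lemma}\label{lem:reg}
The following interactions are regular.
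\begin{itemize}[leftmargin=*]
\item \emph{Lipschitz interactions:} $B=B_0(t,x,\mu)+\beta\int a\,q(da)$, where $\beta\in\R$, $B_0(\cdot,0,\delta_0)$ is bounded and
\[
|B_0(t,x,\mu)-B_0(t,x',\mu')|\le L\big(|x-x'|_t+\Wc_{1,t}(\mu,\mu')\big).
\]
\item \emph{Interactions of degree two:} $B=\1_{t>T_1}\iint K(x,x')\mu(dx)\mu(dx')$, where $T_1<T$ and $K$ is bounded, uniformly continuous, and depends only on the paths up to time $T_1$.
\end{itemize}
\end{Lemma}

\subsection{The problems of the Agents and of the Principal}

A contract is a Borel map $\xi:\Omega\to\R$, and the Agent receives $\xi(X)$ at time $T$.

\begin{Definition}
A triple $(\xi,e,P)$ is \emph{admissible} if $e$ and $P$ are consistent, $U(\xi(X))\in L^1(P)$, the law $P$ maximises $P'\mapsto\br{U(\xi(X)),P'}-H(P')$ over $\Ac$ in the fixed environment $e$, and
\begin{equation}\label{eq:part}
\E^P\Big[U(\xi(X))-\int c(a^P_t)\,dt\,\Big|\,X_0\Big]\ge R,\quad P\text{--a.s.}
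\end{equation}
\end{Definition}

As in \cite{EMP}, the Principal selects the equilibrium. Her value $V$ is the supremum of $\E^P[X_T-\xi(X)]$ over admissible triples. A contract is \emph{optimal} if it is part of a triple attaining $V$.

\begin{Remark}
We impose none of the exponential moments of {\rm\cite{EMP}}. The constraint \eqref{eq:part} is conditional on $X_0$, as in {\rm\cite{ABE}}. This matches the control problem of {\rm\cite[Section 4.1]{EMP}}, where the continuation utility starts from a constant. Imposing it only on average makes no difference if $\lambda_0$ is a Dirac mass, and leaves the value unchanged if $U$ is affine.
\end{Remark}

\section{Solving the mean--field game: the price of a law}\label{sec:game}

Rather than looking for the equilibria of a contract, we ask what it costs to make a given law an equilibrium.

\begin{Definition}
A \emph{scheme} is a filtered probability space carrying a Brownian motion $W$, an initial value $S_0\sim\lambda_0$ and a progressive process $a$, such that $\E\int c(a_t)dt<\infty$ and $\int_0^\cdot c'(a_s)dW_s$ is well defined and a martingale. We associate with it
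\[
S_t:=S_0+\int_0^ta_sds+\sigma W_t,\qquad Y_t:=R+\int_0^tc(a_s)\,ds+\sigma\int_0^tc'(a_s)\,dW_s .
\]
If $P\in\Ac$ and $(P,W^P,a^P)$ is a scheme, we write $Y^P$ for $Y$ and set $C(P):=\E^P[\Phi(Y^P_T)]$. For all other laws, $C(P):=+\infty$. We denote by $\widehat C$ the weakly lower semicontinuous envelope of $C$.
\end{Definition}

These functions do not depend on the interaction. Jensen's inequality and Lemma \ref{lem:H} give
\begin{equation}\label{eq:coer}
C\ \ge\ \widehat C\ \ge\ \Phi(R)+\Phi'(R)H .
\end{equation}

Let $a$ be a bounded predictable process on $\Omega$, constant on the intervals of a deterministic grid. Then $y_t:=R+\int_0^tc(a_s)ds+\int_0^tc'(a_s)(dS_s-a_sds)$ is defined for every path. Let $J\subset I$ be a compact interval with $R$ in its interior, and let $\tau$ be the first time $y$ reaches $\partial J$, capped at $T$. We call the law with effort $a\1_{[0,\tau]}$ \emph{simple}. For such a law, $Y^P_T=y_\tau$.

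\begin{Theorem}\label{thm:agent}
$(i)$ Let $f:\Omega\to\R$ be Borel, and let $P$ maximise $\br{f,\cdot}-H$ over $\Ac$, with $f\in L^1(P)$. Then $(P,W^P,a^P)$ is a scheme and
\[
f=Y^P_T-R+\E^P\Big[f-\int c(a^P_t)dt\,\Big|\,S_0\Big],\quad P\text{--a.s.}
\]
In particular, $U(\xi(X))\ge Y^P_T$ for every admissible triple.

$(ii)$ A simple law maximises $\br{y_\tau,\cdot}-H$ over $\Ac$. Together with a consistent environment and the contract $\xi(X)=\Phi(y_\tau)$, it thus forms an admissible triple.
\end{Theorem}

A scheme may use randomness other than the output. This can be removed at an arbitrarily small price.

\begin{Lemma}\label{lem:approx}
$(i)$ For any scheme with $\E[\Phi(Y_T)]<\infty$, there are simple laws $P_k$ converging weakly to the law of $S$ with $\limsup C(P_k)\le\E[\Phi(Y_T)]$.

$(ii)$ $\widehat C$ is convex. If $\widehat C(P)<\infty$, there are simple laws $P_k\to P$ with $C(P_k)\to\widehat C(P)$.
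\end{Lemma}

\section{The Principal's problem: a static optimisation over laws}\label{sec:principal}

\subsection{Rewriting the problem}

For a continuous $g$ with linear growth, set $v(g):=\sup_{P\in\Ac}\{\br{g,P}-C(P)\}$. By the results of Section \ref{sec:game}, this is the value of an ordinary problem with one Agent, no interaction and revenue $g(S)$.

\begin{Theorem}\label{thm:red}
For any regular interaction,
\[
V=\sup_{\Ac}\,(G-C)=\max_{\Ac}\,(G-\widehat C)=\max_{P\in\Ac}\ \inf_{g\in C_b(\Omega)}\big\{G(P)-\br{g,P}+v(g)\big\}.
\]
If $(\xi,e,P)$ attains $V$, then $P$ maximises $G-\widehat C$ and $C(P)=\widehat C(P)$.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:agent}$(i)$, an admissible triple yields at most $G(P)-C(P)\le G(P)-\widehat C(P)$. By Theorem \ref{thm:agent}$(ii)$, a simple law yields $G(P)-C(P)$. The sequences of Lemma \ref{lem:approx}$(ii)$ stay in some $\Ac_m$ by \eqref{eq:coer}, so that $G$ converges along them. Hence $V=\sup(G-C)=\sup(G-\widehat C)$, and the last assertion follows. A maximising sequence for $G-\widehat C$ also stays in some compact set $\Ac_m$, so the maximum is attained. Finally, the Fenchel--Moreau theorem gives $\widehat C(P)=\sup_{g\in C_b}\{\br{g,P}-v(g)\}$.
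\end{proof}

\subsection{Existence and form of optimal contracts}

A best law thus always exists. Our main result says when the Principal is sure to have a best contract.

\begin{Theorem}\label{thm:main}
Fix $T,\sigma,\lambda_0,c,U$ and $R$. The following are equivalent.
\begin{itemize}
\item[$(i)$] An optimal contract exists for every regular interaction.
\item[$(ii)$] An optimal contract exists for every interaction of degree two.
\item[$(iii)$] $U$ is affine or $c$ is quadratic.
\end{itemize}
\end{Theorem}

Under $(iii)$ we use the following notation.
\begin{itemize}[leftmargin=*]
\item If $U$ is affine, $\Lambda(x):=x$ and $C_0:=\Phi(R+H)$.
\item Otherwise, $\theta:=c_0\sigma^2$, $\Lambda(x):=x+\theta/U'(x)$ and $C_0(P):=\E^P\big[\Phi\big(R+\theta\log\frac{dP}{dP_0}\big)\big]$.
\end{itemize}
In both cases $\Lambda$ is an increasing homeomorphism of $\R$.

\begin{Theorem}\label{thm:form}
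Assume that $U$ is affine or $c$ is quadratic, and that the interaction is regular. Then $V=\max_\Ac(G-C_0)$, and the maximisers are exactly the equilibrium laws of the triples attaining $V$. For each such triple, there are $g\in\Gc$ and a Borel function $k$ such that
\begin{equation}\label{eq:form}
\Lambda\big(\xi(X)\big)=g\Big(X-\int_0^\cdot B(s,X,\mu,q_s)\,ds\Big)+k(X_0),\quad P\text{--a.s.},
\end{equation}
and \eqref{eq:part} is an equality. If $G$ has a linear derivative at $P$ which is continuous with linear growth, this derivative may be used as $g$.
\end{Theorem}

\noindent\textit{Sketch of the proof of Theorem \ref{thm:main}.} Lemma \ref{lem:reg} gives $(i)\Rightarrow(ii)$, and Theorem \ref{thm:form} gives $(iii)\Rightarrow(i)$. When $(iii)$ fails, the Appendix proceeds in three steps.
\begin{itemize}[leftmargin=*]
\item We find two laws whose average $P^\star$ costs strictly more than the average of their costs. Hence $\widehat C(P^\star)<C(P^\star)$.
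\item We show that $C$ is lower semicontinuous at $P^\star$ for the total variation distance.
\item Near $P^\star$, a variational principle provides a law for which the gap persists, and which is selected by an interaction of degree two.
\end{itemize}

The kernel $K$ so obtained is only uniformly continuous. For power costs, more regularity does not restore existence in general.

\begin{Theorem}\label{thm:lip}
Let $c$ be a power cost with $n\ne2$. Assume that $U'$ is bounded and bounded away from $0$, and that $\Phi'$ is not constant on $[R,\infty)$. If $n>2$, assume also that $\sigma$ is small enough. Then there is a Lipschitz interaction for which no contract is optimal.
\end{Theorem}

Thus $n=2$ is the only exponent for which existence holds for all utilities, volatilities and Lipschitz interactions. We do not know whether a Lipschitz counterexample exists in \emph{every} case where $(iii)$ fails.

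\begin{Remark}
These counterexamples are not caused by our integrability conditions. A control of the McKean--Vlasov problem of {\rm\cite{EMP}} produces a law $P\in\Ac$ and costs at least $C(P)$, while simple laws come from bounded controls. The supremum is therefore the same, and is not attained there either.
\end{Remark}

\section{The example with variance penalisation}\label{sec:ex}

\subsection{The optimal contract}

Assume that $\lambda_0$ has finite variance, and let $\alpha,\beta_1,\beta_2,\gamma\ge0$. The interaction of \cite[Section 5.1]{EMP} is
\[
B(t,x,\mu,q)=\alpha x_t+\beta_1m_t+\beta_2\int a\,q(da)-\gamma\,\mathrm{Var}(\mu_t),
\]
where $m_t$ is the mean of the marginal $\mu_t$. It is not Lipschitz when $\gamma>0$, but our method still applies. Set
\[
\kappa:=\alpha+\beta_1,\qquad\zeta_t:=(1+\beta_2)e^{\kappa(T-t)},\qquad\gamma_t:=\gamma e^{\kappa(T-t)}.
\]

\begin{Theorem}\label{thm:ex}
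$(i)$ If $U$ is affine or $c$ is quadratic, an optimal contract exists. Each one satisfies, almost surely and for some function $k$,
\begin{equation}\label{eq:ex}
\Lambda\big(\xi(X)\big)=k(X_0)+\int\zeta_t\,(dX_t-\alpha X_t\,dt)-\int\gamma_t\,(X_t-m_t)^2\,dt,
\end{equation}
where $m$ is the mean output in equilibrium.

$(ii)$ Let $U(x)=x$ and let $c$ be any power cost. The optimal law is unique, and so is the optimal contract, almost surely. If $\gamma>0$, the effort $a^\circ_t:=(\zeta_t/c_0)^{1/(n-1)}$ is not optimal.

$(iii)$ If moreover $n=2$, let $p\ge0$ solve $p'+2\alpha p-2p^2/c_0+\gamma_t=0$, $p_T=0$. The optimal effort and the value are
\[
a^\star_t=\frac{\zeta_t-2p_t(X_t-m_t)}{c_0},\qquad
V=e^{\kappa T}m_0-R+\int\frac{\zeta_t^2}{2c_0}\,dt-p_0\mathrm{Var}(\lambda_0)-\sigma^2\int p_t\,dt .
\]
\end{Theorem}

\begin{Remark}
In {\rm\cite[Theorem 5.1]{EMP}}, the effort $a^\circ$ is stated to be optimal for every $\gamma$, and the contract does not contain the last term of \eqref{eq:ex}. Step 1 of the proof there omits the covariance between effort and output from the derivative of the variance. This covariance vanishes for deterministic controls, but not for feedback controls. We improve on $a^\circ$ with a bounded, positive and Lipschitz feedback, so the discrepancy does not come from the class of admissible contracts.
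\end{Remark}

\subsection{Economic interpretations}

\begin{itemize}[leftmargin=*]
\item[$(i)$] When dispersion harms the firm, each Agent is charged for his distance to the average. In the explicit case, those who lag behind work harder and those who lead slow down.
\item[$(ii)$] Under quadratic cost, risk aversion leaves the form of the performance index in \eqref{eq:ex} unchanged. It acts through the increasing map $\Lambda^{-1}$, the fixed part $k$ and the benchmark $m$.
\item[$(iii)$] With risk aversion and any other cost, some distributions of output are cheaper to obtain by treating identical Agents differently. A single contract can approximate such a lottery by using the first fluctuations of the output, but it cannot always reproduce it.
\end{itemize}

\appendix
\section{Appendix}

Besides standard stochastic calculus, we use three published results.
\begin{itemize}[leftmargin=*]
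\item \emph{Minimax theorem} \cite{Fan}. If $f(x,y)$ is real valued, convex and lower semicontinuous in $x$ on a compact convex set, and concave in $y$ on a convex set, then $\min_x\sup_yf=\sup_y\min_xf$.
\item \emph{Ekeland's principle} \cite{Ek}. Let $u$ be continuous and bounded below on a Banach space. For all $g_0$ and $\eps>0$, there is $g$ such that $u(g)+\eps\|g-g_0\|\le u(g_0)$ and $u(g+h)\ge u(g)-\eps\|h\|$ for all $h$.
\item \emph{Entropy and drift} \cite{Fo}, \cite[Chapter 7]{LS}. If $c$ is quadratic, $\Ac$ is the set of laws with initial marginal $\lambda_0$ and finite entropy relative to $P_0$. For $P\in\Ac$, $\log\frac{dP}{dP_0}=\frac1\sigma\int a^PdW^P+\frac1{2\sigma^2}\int|a^P|^2dt$, $P$--a.s.
\end{itemize}

\subsection{Technical proofs of Sections \ref{sec:model} and \ref{sec:game}}

\begin{proof}[Proof of Lemma \ref{lem:H}]
$(i)$ By the innovation theorem, the drift of $S$ in its own filtration is the optional projection of $a$. Jensen's inequality concludes.

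$(ii)$ Convexity follows from $(i)$, by choosing between two laws with a coin tossed at time $0$. By H\"older's inequality,
\[
|S|_T\le|S_0|+\sigma|W^P|_T+T^{1-1/n}\Big(\int|a^P_t|^ndt\Big)^{1/n}.
\]
This gives the moment bound, and the uniform integrability of $|S|_T$ over $\Ac_m$. The H\"older norm of order $1-1/n$ of $A:=\int_0^\cdot a^P_sds$ is likewise bounded in $L^n$, so the laws of $(S_0,A,W^P)$ are tight. Under a limit point, the third coordinate is a Brownian motion of the joint filtration. Moreover $\E\int c(\dot A_t)dt\le m$, because $A\mapsto\int c(\dot A_t)dt$, set to $+\infty$ unless $A$ is absolutely continuous, is lower semicontinuous on $\Omega$. We conclude by $(i)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
For a Lipschitz interaction, consistency reads
\[
X_t=S_t+\beta\,\E^P[S_t-S_0]+\int_0^tB_0(s,X,P\circ X^{-1})\,ds .
\]
Picard iteration gives a unique solution in $L^1(P;\Omega)$. Along any coupling of $P$ and $P'$, Gronwall's lemma yields $\E|X-X'|_T\le(1+2|\beta|)e^{2LT}\,\E|S-S'|_T$. So $G$ is Lipschitz for $\Wc_1$, and Kantorovich duality gives regularity with a linear $\varpi$.

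For an interaction of degree two, $X=S$ on $[0,T_1]$. This determines the environment, and
\begin{equation}\label{eq:G2}
G(P)=\br{S_T,P}+(T-T_1)\iint K\,dP\,dP .
\end{equation}
Hence $G(P)-G(P')=\br{g,P-P'}$ with $g(x)=x_T+(T-T_1)(\br{K(x,\cdot),P}+\br{K(\cdot,x),P'})$. These functions have a common concave modulus of continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:agent}]
$(i)$ We drop the superscript $P$, and let $N$ be $f-\int c(a_t)dt$ minus its conditional expectation given $S_0$. Consider a bounded variable $\eta$ with $\E[\eta|S_0]=0$. Write $\eta_t$ for its martingale and $d\br{\eta,W}_t=h_tdt$, and suppose that $h$ is bounded. For small $|\eps|$, Girsanov's theorem shows that $(1+\eps\eta)P$ is in $\Ac$, with effort $a_t+\eps\sigma h_t/(1+\eps\eta_{t-})$. Assumption $(\mathbf C)$ allows us to differentiate the Agent's criterion at $\eps=0$, and we get
\begin{equation}\label{eq:foc}
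\E[\eta N]=\sigma\,\E\int c'(a_t)h_t\,dt .
\end{equation}

Let $\mathcal S$ be the space of variables $u(S_0)+\int Z\,dW$, with $u\in L^1(\lambda_0)$ and $Z$ bounded and predictable. A bounded $\eta$ which annihilates $\mathcal S$ has $\E[\eta|S_0]=0$ and $h=0$, so it annihilates $N$ by \eqref{eq:foc}. By the Hahn--Banach theorem, $N$ is in the $L^1$ closure of $\mathcal S$. Since $\E[N|S_0]=0$, it is a limit in $L^1$ of integrals $\int Z^kdW$. By Doob's inequality, these continuous martingales converge uniformly in probability, so $\int|Z^k-Z^l|^2dt\to0$ in probability. Therefore $\E[N|\Fc_t]=\int_0^tZ\,dW$ for some $Z$. This is the classical argument of Jacod and Yor \cite{JY}.

Take now $h:=\mathrm{sgn}(Z-\sigma c'(a))$ and $\eta:=\int_0^\tau h\,dW$, where $\tau$ is the first time $|\int_0^\cdot h\,dW|+\int_0^\cdot Z^2dt$ reaches $j$, capped at $T$. Then \eqref{eq:foc} becomes $\E\int_0^\tau|Z_t-\sigma c'(a_t)|dt=0$. Letting $j\to\infty$ proves $(i)$.

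$(ii)$ Let $a$ be the effort of the simple law, and $a'$ that of $P'\in\Ac$. By convexity,
\[
\br{y_\tau,P'}-H(P')=R+\E^{P'}\int\big(c(a_t)+c'(a_t)(a'_t-a_t)-c(a'_t)\big)dt\le R,
\]
with equality for the simple law. For this law, \eqref{eq:part} is an equality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
$(i)$ We make three successive approximations.

\vspace{0.3em}
\noindent{\bf Step 1: stopping.} The process $Y$ is a continuous submartingale with $Y_T<\bar u$. If $\bar u$ is finite, $\bar u-Y$ dominates a strictly positive martingale. In all cases, each path therefore stays in a compact subset of $I$. Set the effort to zero after the exit time $\tau$ of $Y$ from a compact interval $J\subset I$. Then $\E[\Phi(Y_\tau)]\le\E[\Phi(Y_T)]$, and $S$ is unchanged with a probability tending to one as $J\uparrow I$. So we may assume that $Y$ stays in $J$.

\vspace{0.3em}
\noindent{\bf Step 2: discretisation.} By truncation and density, there are bounded adapted processes $a^k$, constant on the intervals of a grid and zero on the last one, such that
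\[
\int\big(|a^k-a|+|c(a^k)-c(a)|+|c'(a^k)-c'(a)|^2\big)dt\longrightarrow0\quad\text{in probability}.
\]
Then $(S^k,Y^k)\to(S,Y)$ uniformly in probability. This remains true if we stop $a^k$ when $Y^k$ reaches the boundary of a compact interval $J'\subset I$ containing $J$ in its interior. The costs then converge by bounded convergence.

\vspace{0.3em}
\noindent{\bf Step 3: removing the extra randomness.} Fix $k$, and call $a_j$ the value of $a^k$ on $(t_j,t_{j+1}]$ before stopping. The conditional law of $a_j$ given $(S_0,W,a_0,\dots,a_{j-1})$ involves $W$ only up to time $t_j$. Without changing the joint law, we may thus write $a_j=A_j(S_0,W_{\cdot\wedge t_j},\vartheta)$, with $A_j$ bounded and Borel, and $\vartheta$ an independent standard Gaussian variable.

Take a Brownian motion $W'$ independent of $S_0$, and $h>0$ smaller than the last interval. Set $\vartheta:=W'_h/\sqrt h$ and $W_t:=W'_{t+h}-W'_h$. Drive a new process $S'$ by $W'$, with zero effort on $[0,h]$ and effort $a^k_{t-h}$ afterwards. By induction along the grid, $W'$ is a non--anticipative function of $S'$, and hence so is the effort. After stopping at $\partial J'$, the law of $S'$ is therefore simple. Its cost is that of Step 2, and it converges to the law of Step 2 as $h\to0$.

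\vspace{0.3em}
$(ii)$ The second assertion follows from $(i)$ by a diagonal argument. Choosing between two schemes with a coin tossed at time $0$ gives a scheme. Hence $(i)$ implies $\widehat C(sP+(1-s)P')\le sC(P)+(1-s)C(P')$. Applying this along approximating sequences proves convexity.
\end{proof}

\subsection{Technical proofs of Section \ref{sec:principal}}

We start with the one--Agent problem in the two solvable cases. For quadratic cost, the formula is that of \cite{CWZ}.

\begin{Lemma}\label{lem:one}
Assume that $U$ is affine or $c$ is quadratic.

$(i)$ $C_0$ is convex and lower semicontinuous, and $\Phi(R)+\Phi'(R)H\le C_0\le C$.

$(ii)$ Let $g$ be continuous, with $-L(1+|x|_T^2)\le g(x)\le L(1+|x|_T)$, and let $P$ maximise $\br{g,\cdot}-C_0$ over $\Ac$, with a finite value. There is a Borel function $k$ such that $f:=\Lambda^{-1}(g+k(S_0))$ satisfies $U(f)=Y^P_T$, $P$--a.s., and $\br{f,P}=C_0(P)$, and such that $P$ maximises $\br{U(f),\cdot}-H$.
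\end{Lemma}

\begin{proof}
Let $U$ be affine with slope $u$. Then $C_0=\Phi(R)+H/u$, and $(i)$ follows from Lemma \ref{lem:H} and \eqref{eq:coer}. Choose $k\in L^1(\lambda_0)$ so that $\E^P[U(f)-\int c(a^P_t)dt\,|\,S_0]=R$. Up to a constant, $\br{U(f),\cdot}-H$ equals $u(\br{g,\cdot}-C_0)$, so $P$ maximises it. Theorem \ref{thm:agent}$(i)$ gives the rest.

\vspace{0.3em}
Let now $c$ be quadratic, and write $\rho:=dP/dP_0$ for $P\in\Ac$. Then $Y^P_T=R+\theta\log\rho$ and $H(P)=\theta\,\E^P[\log\rho]$. Hence
\[
C(P)=C_0(P)=\E^{P_0}[\varphi(\rho)],\qquad\varphi(r):=r\,\Phi(R+\theta\log r),\quad\varphi(0):=0 .
\]
Inside its domain, $\varphi'(r)=\Lambda(\Phi(R+\theta\log r))$ is increasing. So $\varphi$ is strictly convex on its domain, lower semicontinuous and bounded below, and $\rho\mapsto\E^{P_0}[\varphi(\rho)]$ is convex and weakly lower semicontinuous in $L^1(P_0)$. On $\Ac_m$ the densities are uniformly integrable, so weak convergence of laws implies weak convergence in $L^1(P_0)$. With \eqref{eq:coer}, this proves $(i)$.

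For $z\in\R$, set $\rho_z:=\exp\big((U(\Lambda^{-1}(g+z))-R)/\theta\big)$. Since $\Lambda^{-1}(x)\le x$ and $U$ lies below an affine function, $\rho_z$ grows at most exponentially in $|S|_T$ and $z$. Therefore $z\mapsto\E^{P_0}[\rho_z|S_0=x]$ is finite, continuous and increasing, with limits $0$ and $e^{(\bar u-R)/\theta}>1$. It equals $1$ at a unique point $k(x)$, and $k$ is Borel. Set $\tilde\rho:=\rho_{k(S_0)}$. Then $\varphi'(\tilde\rho)=g+k(S_0)$, so $\tilde\rho$ is the unique pointwise maximiser of $r\mapsto(g+k(S_0))r-\varphi(r)$.

Let $E_j:=\{|S_0|+|k(S_0)|\le j\}$. The density $\tilde\rho\1_{E_j}+\rho\1_{E_j^c}$ defines a law in $\Ac$ with finite cost, under which $g$ is integrable. Both $\rho$ and $\tilde\rho$ have conditional mean $1$ given $S_0$, so the optimality of $P$ gives
\[
\E^{P_0}\Big[\1_{E_j}\Big((g+k(S_0))(\tilde\rho-\rho)-\varphi(\tilde\rho)+\varphi(\rho)\Big)\Big]\le0 .
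\]
Hence $\rho=\tilde\rho$, that is $U(f)=R+\theta\log\rho=Y^P_T$. Finally, the non--negativity of relative entropy gives $\br{U(f),P'}-H(P')\le R$ for all $P'\in\Ac$, with equality at $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:form}]
By Lemma \ref{lem:one}$(i)$ and the compactness of $\Ac_m$, the function $G-C_0$ has a maximiser. Let $P$ be any maximiser. For every $P'$ with $C_0(P')<\infty$, regularity gives
\[
C_0(P')-C_0(P)\ge G(P')-G(P)\ge\inf_{g\in\Gc}\br{g,P'-P}.
\]
The set $\Gc$ is convex, and it is compact and metrisable for pointwise convergence. On it, $g\mapsto\br{g,P'-P}$ is continuous by dominated convergence. The minimax theorem thus provides one $g\in\Gc$ such that $C_0(P')-C_0(P)\ge\br{g,P'-P}$ for all $P'$. If $G$ has a linear derivative $g$ at $P$, the same inequality follows by dividing
\[
G(P+s(P'-P))-G(P)\le s\,\big(C_0(P')-C_0(P)\big)
\]
by $s$ and letting $s\downarrow0$.

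By Lemma \ref{lem:one}$(ii)$, the contract \eqref{eq:form}, the law $P$ and its consistent environment form an admissible triple, with equality in \eqref{eq:part} and payoff $G(P)-C_0(P)$. Since $C_0\le C$, this payoff is $V$. Conversely, if $(\xi,e,P)$ attains $V$, then
\[
V=G(P)-\E^P[\xi(X)]\le G(P)-C(P)\le G(P)-C_0(P)\le V .
\]
So $P$ is a maximiser and $U(\xi(X))=Y^P_T$. The contract thus agrees $P$--a.s.\ with the one just constructed.
\end{proof}

The converse part of Theorem \ref{thm:main} rests on two lemmas.

\begin{Lemma}\label{lem:nonconvex}
Assume that $U$ is not affine and $c$ is not quadratic. There are laws $P_\pm$ such that $P_+$, $P_-$ and $P^\star:=\frac12(P_++P_-)$ have bounded efforts vanishing after $T/2$, and
\[
\tfrac12\big(C(P_+)+C(P_-)\big)<C(P^\star).
\]
\end{Lemma}

\begin{proof}
{\bf Step 1: a task which changes the marginal cost of utility.} Given $b>0$ and $l<R<r<\bar u$, let $\tau$ be the exit time of $R+c(b)t+\sigma c'(b)W_t$ from $(l,r)$, capped at $T/4$. Let $R+\Delta$ be the value at $\tau$. We claim that $b,l,r$ can be chosen so that
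\begin{equation}\label{eq:task}
\E[\Phi'(R+\Delta)]\ne\Phi'(R).
\end{equation}
Suppose first that $\Phi'(r)>\Phi'(R)$ for some $r$. From $0\le\E[\Delta]=c(b)\E[\tau]\le r-R$, exit at $l$ has probability at most $(r-R)/(r-l)$, and $\tau=T/4$ has probability at most $4(r-R)/(Tc(b))$. For $b$ and $-l$ large, exit occurs at $r$ with probability close to one, and \eqref{eq:task} holds since $\Phi'>0$. Otherwise $\Phi'\le\Phi'(R)$ everywhere, and $\Phi'(l)<\Phi'(R)$ for some $l$. Then \eqref{eq:task} holds because exit at $l$ has positive probability.

Fix $\eta>0$ with $r+\eta<\bar u$. The convex function $\Psi(y):=\E[\Phi(y+\Delta)]$ is $C^1$ on $[R-\eta,R+\eta]$, and $\Psi'(R)\ne\Phi'(R)$.

\vspace{0.3em}
\noindent{\bf Step 2: the two laws.} Since $c'$ is continuous and not affine, there are $a_\pm$, with midpoint $a_\star$, and a sign $\epsilon$ such that
\[
\Gamma:=\epsilon\,\big(\Psi'(R)-\Phi'(R)\big)\Big(c'(a_\star)-\frac{c'(a_+)+c'(a_-)}2\Big)>0 .
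\]
Let $\delta<T/4$ and $E:=\{\epsilon(S_\delta-S_0)>0\}$. On $[0,\delta]$, the effort $a^\pm$ of $P_\pm$ equals $a_\pm$ until $|c(a_\pm)t+c'(a_\pm)(S_t-S_0-a_\pm t)|$ reaches $\eta$, and zero afterwards. After time $\delta$, it is zero outside $E$. On $E$, it performs the task of Step 1: it equals $b$ until the time $\tau$ computed from the increments of $S$ after $\delta$ has elapsed, and zero afterwards.

The effort of $P^\star$ is $\pi_ta^+_t+(1-\pi_t)a^-_t$, where $\pi_t$ is the density of $P_+/2$ with respect to $P^\star$ on $\Fc_t$. It agrees with $a^+=a^-$ after $\delta$. For $t\le\delta$ we have $\E^{P^\star}|2\pi_t-1|\le\frac12\|P_+-P_-\|_\delta$. This tends to zero with $\delta$ by Girsanov's theorem, and so does the probability that $a^+$ or $a^-$ is stopped before $\delta$.

\vspace{0.3em}
\noindent{\bf Step 3: expansion as $\delta\to0$.} Let $(Q,a_Q)$ be one of $(P_\pm,a_\pm)$ and $(P^\star,a_\star)$, and set $D^Q:=Y^Q_\delta-R$. By Step 2, $\sup_{t\le\delta}\E^Q|a^Q_t-a_Q|\to0$. As the efforts are bounded,
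\[
D^Q=\sigma c'(a_Q)W^Q_\delta+o(\sqrt\delta)\quad\text{in }L^2(Q).
\]
Let $\psi$ be the random function equal to $\Psi$ on $E$ and to $\Phi$ outside $E$. Conditioning on $\Fc_\delta$ gives $C(Q)=\E^Q[\psi(R+D^Q)]$. The events $E$ and $\{\epsilon W^Q_\delta>0\}$ differ with a probability tending to zero, so
\[
\E^Q[\psi'(R)D^Q]=\sigma c'(a_Q)\,\epsilon\,\big(\Psi'(R)-\Phi'(R)\big)\sqrt{\delta/2\pi}+o(\sqrt\delta).
\]
By convexity, $C(Q)\ge\E^Q[\psi(R)]+\E^Q[\psi'(R)D^Q]$. For $Q=P_\pm$ this is an equality up to $o(\sqrt\delta)$, since $|D^Q|\le\eta$ and $\psi'$ is uniformly continuous on $[R-\eta,R+\eta]$. The term $\E^Q[\psi(R)]$ is linear in $Q$. Therefore
\[
C(P^\star)-\tfrac12\big(C(P_+)+C(P_-)\big)\ge\sigma\Gamma\sqrt{\delta/2\pi}+o(\sqrt\delta),
\]
which is positive for small $\delta$.
\end{proof}

\begin{Lemma}\label{lem:lsc}
Assume that $U$ is not affine, and let $P^\star\in\Ac$ have a bounded effort vanishing after $T/2$. If $\|P_k-P^\star\|_{T/2}\to0$, then $\liminf C(P_k)\ge C(P^\star)$.
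\end{Lemma}

\begin{proof}
We may assume that $C(P_k)<\infty$. Objects attached to $P_k$ and $P^\star$ carry the superscripts $k$ and $\star$.

\vspace{0.3em}
\noindent{\bf Step 1: convergence of the efforts.} Let $D_k:=\int_0^{T/2}|a^k-a^\star|dt$. Set $h:=1$ where $a^k\ge a^\star$ and $h:=-1$ elsewhere. The integral $I_k:=\int_0^{T/2}h\,(dS-a^\star dt)$ has an $\Fc_{T/2}$--measurable version common to both laws, obtained by constructing it under their average. Under $P^\star$ it has law $\mathcal N(0,\sigma^2T/2)$. Under $P_k$ it equals $N_k+D_k$, where $N_k$ has that same Gaussian law. Hence
\[
\E^k[\arctan(N_k+D_k)-\arctan N_k]=\br{\arctan I_k,P_k-P^\star}\longrightarrow0,
\]
and $D_k\to0$ in $P_k$--probability.

\vspace{0.3em}
\noindent{\bf Step 2: a dual martingale.} Fix $\Theta<C(P^\star)$, and let $\Phi^*$ be the convex conjugate of $\Phi$. The set $\Phi'(I)$ is a non--degenerate interval of $(0,\infty)$, and $\Phi^*$ is continuous on its compact subintervals $J$. As $J$ exhausts $\Phi'(I)$, $\max_{\nu\in J}\{\nu y-\Phi^*(\nu)\}$ increases to $\Phi(y)$ for every real $y$. So there are a non--degenerate $J$ and a $J$--valued, $\Fc_{T/2}$--measurable variable $\nu_T$ with
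\begin{equation}\label{eq:dual}
\E^\star[\nu_TY^\star_T-\Phi^*(\nu_T)]>\Theta .
\end{equation}
Contract $\nu_T$ slightly towards the centre of $J$, and write $\nu_T=\nu_0(S_0)+\int L\,dW^\star$ by martingale representation. Approximate $L$ in $L^2$ by a bounded piecewise constant process, and stop the resulting martingale close to the boundary of $J$. In this way we may assume, keeping \eqref{eq:dual}, that $L$ is bounded and vanishes after $T/2$, and that
\[
\nu_t:=\nu_0(S_0)+\frac1\sigma\int_0^tL_s\,(dS_s-a^\star_sds)
\]
is defined for every path, with values in a fixed compact subset of the interior of $J$.

\vspace{0.3em}
\noindent{\bf Step 3: passage to the limit.} Under $P_k$, let $\nu^k$ be $\nu_0(S_0)+\int_0^\cdot L\,dW^k$, stopped at the time $\tau_k$ when it reaches $\partial J$. Up to $\tau_k$ we have $|\nu^k-\nu|\le\|L\|_\infty D_k/\sigma$. Hence $P_k(\tau_k\le T)\to0$, and $|\nu^k-\nu|_T\to0$ in $P_k$--probability. The martingale $\nu^k$ is bounded, and the martingale part of $Y^k$ is uniformly integrable. Fenchel's inequality and integration by parts therefore give
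\[
C(P_k)\ge\E^k\Big[R\,\nu_0(S_0)+\int\big(\nu^k_tc(a^k_t)+\sigma L_t\1_{t\le\tau_k}c'(a^k_t)\big)dt-\Phi^*(\nu^k_T)\Big].
\]
After $T/2$ the integrand is non--negative. On $[0,T/2]$ it is bounded below by a constant, because $\nu^k\ge\min J>0$ and $|c'|=o(c)$ at infinity. By Step 1, its difference with the bounded process $\nu c(a^\star)+\sigma Lc'(a^\star)$ tends to zero in $dt\otimes P_k$--measure on $[0,T/2]$. Using the convergence in total variation, we obtain
\[
\liminf C(P_k)\ge\E^\star\Big[R\,\nu_0(S_0)+\int\big(\nu_tc(a^\star_t)+\sigma L_tc'(a^\star_t)\big)dt-\Phi^*(\nu_T)\Big].
\]
This is the left--hand side of \eqref{eq:dual}, and $\Theta<C(P^\star)$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that $(ii)$ fails when $(iii)$ fails. Take $P_\pm$ and $P^\star$ from Lemma \ref{lem:nonconvex}. Set $\Theta:=\frac12(C(P_+)+C(P_-))$, and fix $d>0$ with $\Theta+3d<C(P^\star)$. The function $F:=\widehat C-\br{S_T,\cdot}$ is convex and bounded below. By \eqref{eq:coer}, each of its sublevel sets is compact and contained in some $\Ac_m$. Moreover $F(P^\star)\le\Theta-\br{S_T,P^\star}$. Let
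\[
\Kc:=\big\{P:\ F(P)\le\Theta-\br{S_T,P^\star}+d\big\}.
\]

\noindent{\bf Step 1: the gap persists near $P^\star$.} For $T_1>T/2$,
\[
\br{S_T,P-P^\star}=\E^P\int_{T_1}^Ta^P_tdt+\br{S_{T_1},P-P^\star}.
\]
By H\"older's inequality, we can fix $T_1<T$ so that the first term is at most $d/2$ on $\Kc$. By uniform integrability and Lemma \ref{lem:lsc}, there is $\eps_1>0$ such that $P\in\Kc$ and $\|P-P^\star\|_{T_1}\le\eps_1$ imply that the second term is at most $d/2$, and that $C(P)\ge\Theta+3d$. Thus
\begin{equation}\label{eq:gap}
P\in\Kc,\quad\|P-P^\star\|_{T_1}\le\eps_1\qquad\Longrightarrow\qquad\widehat C(P)\le\Theta+2d<C(P).
\end{equation}

\noindent{\bf Step 2: a supporting function.} Let $\mathcal E$ be the Banach space of bounded, uniformly continuous and $\Fc_{T_1}$--measurable functions. On $\mathcal E$, the map
\[
u(g):=\max_P\big\{\br{g,P-P^\star}-F(P)\big\}
\]
is Lipschitz and bounded below by $-F(P^\star)$. Choose $g_0$ with $u(g_0)\le\inf u+d/2$, and then $\eps\in(0,\eps_1]$ with $\eps\|g_0\|_\infty\le d/2$. Ekeland's principle gives $g\in\mathcal E$ with $\eps\|g\|_\infty\le d$ and $u(g+h)\ge u(g)-\eps\|h\|_\infty$ for all $h$.

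Let $\mathcal M$ be the compact convex set of maximisers in $u(g)$. If $\|h\|_\infty\le1$ and $P_s$ is a maximiser in $u(g+sh)$, then
\[
-\eps s\le u(g+sh)-u(g)\le s\,\br{h,P_s-P^\star}.
\]
As $s\downarrow0$, the $P_s$ have a limit point, which lies in $\mathcal M$. So $\max_{P\in\mathcal M}\br{h,P-P^\star}\ge-\eps$. By the minimax theorem, a single $\widehat P\in\mathcal M$ works for all $h$ in the unit ball of $\mathcal E$. This means that $\|\widehat P-P^\star\|_{T_1}\le\eps$. Moreover $F(\widehat P)\le F(P^\star)+\br{g,\widehat P-P^\star}\le F(P^\star)+d$, so $\widehat P\in\Kc$.

\vspace{0.3em}
\noindent{\bf Step 3: the interaction.} Let $(\phi_j)_{j\ge1}$ be a sequence in the unit ball of $\mathcal E$ which determines laws on $\Fc_{T_1}$, and set
\[
(T-T_1)K(x,x'):=g(x)-\sum_j2^{-j}\big(\phi_j(x)-\br{\phi_j,\widehat P}\big)\big(\phi_j(x')-\br{\phi_j,\widehat P}\big).
\]
This defines an interaction of degree two. By \eqref{eq:G2},
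\[
G(P)-\widehat C(P)=\br{g,P}-F(P)-\sum_j2^{-j}\br{\phi_j,P-\widehat P}^2 .
\]
Every maximiser $P$ therefore lies in $\mathcal M$ and agrees with $\widehat P$ on $\Fc_{T_1}$. It follows that $F(P)=F(\widehat P)$, and \eqref{eq:gap} gives $\widehat C(P)<C(P)$. By Theorem \ref{thm:red}, no contract is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Here $I=\R$, $\Phi$ is Lipschitz and $\underline\nu:=\inf\Phi'>0$. Fix $r>R$ with $\Phi'(r)>\Phi'(R)$, and $x_r>0$ with $c(x_r)=r-R$. Let $\delta:=T/4$, $\eta\in(0,\delta]$, $T_1\in(T/2,T)$ and $\epsilon:=\sigma\eta^{1/n-1/2}$. The function $\chi(x):=\min\{\Phi(R+c(x)),\Phi(r)\}$ is bounded and Lipschitz. Set
\[
g_0:=\chi\big(\eta^{1/n-1}(S_{\delta+\eta}-S_\delta)\big),\qquad g:=g_0+S_T-S_{T_1},\qquad\Pi(P):=\1_{n<2}\sum_j2^{-j}\br{\phi_j,P-P_0}^2,
\]
where the $\phi_j$ are $\Fc_\delta$--measurable, $1$--Lipschitz, bounded by $1$, and determine laws on $\Fc_\delta$. The interaction
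\[
B:=\frac{\1_{t>T_1}}{T-T_1}\big(\br{g_0-S_{T_1},\mu}-\Pi(\mu)\big)
\]
is Lipschitz, and $G=\br{g,\cdot}-\Pi$. By Lemma \ref{lem:approx} and Theorem \ref{thm:red}, every scheme satisfies
\begin{equation}\label{eq:scheme}
V\ge G(\text{law of }S)-\E[\Phi(Y_T)].
\end{equation}
Suppose that an optimal contract exists, with law $P$ and effort $a$. The constants below do not depend on $(\eta,T_1)$ when $n<2$. When $n>2$ we take $\eta=\delta$, and they do not depend on $T_1$ or on $\sigma\le1$.

\vspace{0.3em}
\noindent{\bf Step 1: an upper bound.} Since $V\ge G(P_0)-C(P_0)\ge0$, \eqref{eq:coer} gives $H(P)\le\mathrm{const}$. Let $x:=\eta^{1/n-1}\int_\delta^{\delta+\eta}a_tdt$ and $N:=\sigma\int_0^{\delta+\eta}c'(a_t)dW^P_t$. By Jensen's inequality and homogeneity, $Y^P_{\delta+\eta}\ge R+c(x)+N$. Hence $C(P)\ge\E^P[\Phi(Y^P_{\delta+\eta})]\ge\E^P[\chi(x)]-\mathrm{const}\,\E^P|N|$. The argument of $\chi$ in $g_0$ differs from $x$ by a centred Gaussian variable with variance $\epsilon^2$. Therefore
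\begin{equation}\label{eq:up}
V\le\mathrm{const}\,\big(\epsilon+(T-T_1)^{1-1/n}+\E^P|N|\big).
\end{equation}

\noindent{\bf Step 2: the gain from a lottery.} Suppose that the continuation utility at time $\delta$ is $R+D$. After $\delta$, ask for the effort $\eta^{-1/n}x_r$ on $(\delta,\delta+\eta]$ if $D<0$, and for zero effort otherwise. The terminal utility is then $R+D$ on $\{D\ge0\}$. On $\{D<0\}$ it is $r+D$ plus a centred Gaussian variable with standard deviation $c'(x_r)\epsilon$. The expectation of $g$ minus the payment is thus at least $\Gamma(D)-\mathrm{const}\,\epsilon$, where
\[
\Gamma(D):=\E\big[(\Phi(R)-\Phi(R+D))\1_{D\ge0}+(\Phi(r)-\Phi(r+D))\1_{D<0}\big].
\]
If $D$ is Gaussian with standard deviation $s$ and mean $o(s)$, then $\Gamma(D)=s(\Phi'(r)-\Phi'(R))/\sqrt{2\pi}+o(s)$. This is positive for small $s$.

\vspace{0.3em}
\noindent{\bf Step 3: the case $n<2$.} In any scheme, multiply the effort and $dW$ by a deterministic sign which alternates on $[0,\delta]$ at intervals $\delta/k$, and equals $1$ after $\delta$. As $c$ is even, this changes neither $Y$ nor the increments of $S$ after $\delta$. The integrated effort on $[0,\delta]$ tends to zero uniformly as $k\to\infty$, and so the penalty $\Pi$ vanishes in the limit. By \eqref{eq:scheme}, $V\ge\E[g(S)-\Phi(Y_T)]$ for every scheme.

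This has two consequences. First, a constant effort $b$ on $[0,\delta]$ produces a Gaussian $D$ with mean $\delta c(b)$ and standard deviation $\sigma c'(b)\sqrt\delta$. Fixing a small $b>0$, Step 2 gives $V\ge\Gamma(D)-\mathrm{const}\,\epsilon$ with $\Gamma(D)>0$. Second, $\Pi(P)=0$, so that $a=0$ on $[0,\delta]$. Since $2(n-1)<n$, H\"older's inequality then gives $\E^P[N^2]\le\mathrm{const}\,\sigma^2\eta^{2/n-1}=\mathrm{const}\,\epsilon^2$. This contradicts \eqref{eq:up} when $\eta$ and $T-T_1$ are small.

\vspace{0.3em}
\noindent{\bf Step 4: the case $n>2$.} We first show that lotteries are free. Consider a scheme with bounded effort, a second Brownian motion $W^\perp$ of its filtration orthogonal to $W$, and a martingale $\int_0^\cdot Z\,dW^\perp$. We claim that
\begin{equation}\label{eq:free}
V\ge\E\Big[g(S)-\Phi\Big(Y_T+\int Z\,dW^\perp\Big)\Big].
\end{equation}
As $g$ and $\Phi$ are Lipschitz, approximation in $L^1$ allows us to assume that the effort and $Z$ are bounded, constant on the intervals $(t_j,t_{j+1}]$ of a grid, and zero on the last one. After each interval but the last, insert a new one of length $h$, and shorten the last one accordingly. On the $j$th inserted interval, use as noise the piece of $W^\perp$ on $(t_j,t_{j+1}]$, compressed by Brownian scaling, and use the effort $b_j$ defined by
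\[
\sigma c'(b_j)\sqrt{h/(t_{j+1}-t_j)}=Z_j .
\]
Any other information available at $t_{j+1}$ is revealed at the end of the inserted interval. We obtain a scheme with terminal utility $Y_T+\int Z\,dW^\perp+h\sum_jc(b_j)$. The last term is $O(h^{(n-2)/(2n-2)})$, and the new output converges to $S$ in $L^1$ as $h\to0$. So \eqref{eq:free} follows from \eqref{eq:scheme}. Applying it in Step 2, with $D$ a small fixed multiple of $W^\perp_\delta$, gives $V\ge\Gamma(D)-\mathrm{const}\,\sigma$, where $\Gamma(D)>0$ does not depend on $\sigma$.

We now bound the optimal effort. For $A>0$, let $E:=\{|a|>A\}$ and $t_A:=\E^P\int\1_Edt$. Add an independent Brownian motion $W'$, and define the orthogonal Brownian motions
\[
d\widetilde W:=\1_{E^c}dW^P+\1_EdW',\qquad dW^\perp:=\1_EdW^P+\1_{E^c}dW'.
\]
Apply \eqref{eq:free} to the scheme with noise $\widetilde W$ and effort $a\1_{E^c}$, with $Z:=\sigma c'(a)\1_E$. Call its output $\widetilde S$. The argument of $\Phi$ is then $Y^P_T-\int c(a)\1_Edt$. Since $V=\br{g,P}-C(P)$, Doob's inequality gives
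\[
\underline\nu\,\E\int c(a)\1_Edt\le\mathrm{const}\,\E|S-\widetilde S|_T\le\mathrm{const}\,\Big(\E\int|a|\1_Edt+\sqrt{t_A}\Big).
\]
For $A$ above a constant, the left--hand side absorbs the first term on the right, and we get $t_A\le\mathrm{const}\,A^{-2n}$. Hence
\[
\E^P\int|a_t|^{2n-2}dt=(2n-2)\int_0^\infty A^{2n-3}\,t_A\,dA\le\mathrm{const},
\]
and $\E^P|N|\le\mathrm{const}\,\sigma$. This contradicts \eqref{eq:up} when $\sigma$ and $T-T_1$ are small.
\end{proof}

\subsection{Technical proofs of Section \ref{sec:ex}}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
$(i)$ Let $\ell_t:=S_t+\alpha\int_0^te^{\alpha(t-s)}S_sds$. In any environment, $X_t-\ell_t$ is deterministic. Consistency therefore means that $\mathrm{Var}(\mu_t)=\mathrm{Var}_P(\ell_t)$ and that the mean solves
\[
m'_t=\kappa m_t+(1+\beta_2)\E^P[a^P_t]-\gamma\mathrm{Var}_P(\ell_t).
\]
So $P$ has a consistent environment, necessarily unique, exactly when
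\[
G(P):=e^{\kappa T}m_0+\E^P\int\zeta_t\,dS_t-\int\gamma_t\mathrm{Var}_P(\ell_t)\,dt
\]
is finite, and then $G(P)=\E^P[X_T]$. Note that $G(P_0)$ is finite. Writing the variance as $\frac12\iint(\ell_t(x)-\ell_t(x'))^2P(dx)P(dx')$ shows that $G$ is upper semicontinuous on each $\Ac_m$. Moreover $G\le\mathrm{const}\,(1+H^{1/n})$. Hence $G-C_0$ has a maximiser.

Let $P$ be any maximiser, and set
\[
g:=\int\zeta_t\,dS_t-\int\gamma_t\big(\ell_t-\E^P[\ell_t]\big)^2dt,
\]
the first integral being defined by parts. Then $G\ge e^{\kappa T}m_0+\br{g,\cdot}$ on $\Ac$, with equality at $P$. So $P$ maximises $\br{g,\cdot}-C_0$, and Lemma \ref{lem:one}$(ii)$ applies. The last paragraph of the proof of Theorem \ref{thm:form} shows that $V=\max(G-C_0)$, that optimal contracts exist, and that they satisfy $\Lambda(\xi(X))=g+k(X_0)$. This is \eqref{eq:ex}, because $\ell_t-\E^P[\ell_t]=X_t-m_t$ and $dS_t-(dX_t-\alpha X_tdt)$ is deterministic.

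\vspace{0.3em}
$(ii)$ Here $C_0=R+H$. Realise two maximisers over the same $(S_0,W)$, with conditionally independent efforts, as in the Yamada--Watanabe construction. The criterion
\[
\E\int\big(\zeta_ta_t-c(a_t)\big)dt-\int\gamma_t\mathrm{Var}(\ell_t)\,dt
\]
is strictly concave in the process $a$. By Lemma \ref{lem:H}$(i)$, the average of two distinct efforts would produce a strictly better law. So $P$ is unique, and so is $\xi(X)=Y^P_T$.

Let $\gamma>0$, and let $D^\eps$ solve the Lipschitz McKean--Vlasov equation
\[
dD^\eps_t=\big(\alpha D^\eps_t-\eps(\tanh D^\eps_t-\E[\tanh D^\eps_t])\big)dt+\sigma dW_t,\qquad D^\eps_0=S_0-m_0 .
\]
Under the effort $a^\circ_t-\eps\tanh D^\eps_t$, we have $X_t-m_t=D^\eps_t$. Since $c'(a^\circ)=\zeta$, the first term of the criterion changes by $O(\eps^2)$. The variance $w_t$ of $D^\eps_t$ solves $w'=2\alpha w+\sigma^2-2\eps\,\E[D^\eps\tanh D^\eps]$. The second term thus increases by
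\[
2\eps\int\gamma_t\int_0^te^{2\alpha(t-s)}\,\E[D^\eps_s\tanh D^\eps_s]\,ds\,dt .
\]
The double integral has a positive limit as $\eps\to0$. So $a^\circ$ is strictly improved for small $\eps>0$.

\vspace{0.3em}
$(iii)$ For $P\in\Ac$, set $\bar a_t:=\E^P[a^P_t]$, $u_t:=a^P_t-\bar a_t$ and $D_t:=X_t-m_t$, so that $dD_t=(\alpha D_t+u_t)dt+\sigma dW^P_t$. The Riccati equation has a solution on $[0,T]$, since it stays between $0$ and the solution of the equation without its quadratic term. It\^o's formula for $p_tD_t^2$ gives
\begin{align*}
G(P)-R-H(P)={}&e^{\kappa T}m_0-R+\int\Big(\zeta_t\bar a_t-\frac{c_0}2\bar a_t^2\Big)dt-p_0\mathrm{Var}(\lambda_0)-\sigma^2\int p_t\,dt\\
&-\frac{c_0}2\,\E^P\int\Big(u_t+\frac{2p_t}{c_0}D_t\Big)^2dt .
\end{align*}
The maximum is attained for $\bar a=\zeta/c_0$ and $u=-2pD/c_0$.
\end{proof}

\end{document}
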